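\documentclass{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage[hidelinks]{hyperref}

\newcommand{\bk}{\Bbbk}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\irr}{\mathsf{L}}
\newcommand{\bv}{\mathsf{Z}}
\newcommand{\Inj}{\mathsf{Q}}
\newcommand{\mD}{\mathsf{D}}
\newcommand{\mK}{\mathsf{K}}
\newcommand{\mP}{\mathsf{P}}
\newcommand{\mR}{\mathsf{R}}
\newcommand{\mB}{\mathsf{B}}
\newcommand{\Wp}{W_{\mathrm{p}}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\soc}{soc}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\coInd}{coind}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\dist}{dist}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
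\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\title[Rigidity and Lusztig's character formula]{Rigidity in the blocks of $G_1T$ and Lusztig's character formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be a simple, simply connected group in good characteristic $p$. For very large $p$, it is a consequence of Lusztig's character formula that the baby Verma modules and the indecomposable projective modules for $G_1T$ are rigid. We prove the converse, one block at a time and with no further bound on $p$. If these modules are rigid in a given block, and if $G$ is simply laced or the block is regular, then their Loewy layers are given by periodic Kazhdan--Lusztig polynomials, so Lusztig's formula holds in that block. In the remaining cases the same is true provided the projective modules have the expected Loewy length. For $p>h$, Lusztig's formula is therefore equivalent to rigidity. It is also equivalent to the restricted enveloping algebra having Loewy length $|\Phi|+1$. Both properties fail for $SL_n$ at primes which are exponentially large in $n$.
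\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $G$ be a simple, simply connected algebraic group over an algebraically closed field $\bk$ whose characteristic $p$ is good for $G$. Fix a maximal torus $T$. Let $G_1$ be the Frobenius kernel, $N$ the number of positive roots, and $h$ the Coxeter number. We will study the Loewy series of two families of $G_1T$-modules, the \emph{baby Verma modules} and the \emph{indecomposable projective modules}. Recall that a module is \emph{rigid} if its radical series and its socle series coincide.

The general results on these series take Lusztig's character formula as their input. Andersen and Kaneda \cite{AK} showed that when the formula holds, both families are rigid in every regular block. Their Loewy lengths are then $N+1$ and $2N+1$, and their layers are given by periodic Kazhdan--Lusztig polynomials. Abe and Kaneda \cite{AbK} treated the singular blocks for $p\gg 0$, using the Koszul grading of Riche \cite{Ri}. Lusztig's formula holds for $p\gg0$ by \cite{AJS}, but Williamson \cite{Wi} showed that it fails for $SL_n$ at primes which grow exponentially with $n$. Composition multiplicities can now be described for every $p$ in terms of the $p$-canonical basis (see \cite{RW}), but that description does not determine Loewy series.

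Hardesty \cite{Ha} found that some of this structure survives at small primes. For a family of singular blocks of $SL_{n+1}$ and all odd $p\nmid n+1$, he proved that the baby Verma modules are rigid and have the layers predicted by \cite{AbK}. He deduced the rigidity of the projective modules from a conjectural value of their Loewy length. This raises the question of how far such results can extend. Williamson's examples show that the \emph{formula} for the layers is false in general. They leave open the statement of rigidity, which makes no mention of Kazhdan--Lusztig polynomials, and which one might hope to be true whenever $p>h$.

In this article we show that rigidity is just as strong as the formula. Our main result is {\bf Theorem~\ref{thm:main}}. Suppose that $G$ is simply laced, and that the baby Verma modules and the indecomposable projective modules in \emph{one} block are rigid. Then all conclusions of the Abe--Kaneda theorem hold in that block. In particular, its Loewy lengths and layers are those found in large characteristic, and its simple characters are given by Lusztig's formula. The block may be arbitrarily singular, and $p$ may be smaller than $h$. The theorem also holds for regular blocks in all types. For singular blocks in the non-simply-laced types we need the Loewy length of the projective modules as a hypothesis.

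In {\bf Theorem~\ref{thm:regular}} we combine this with a criterion involving Loewy lengths alone. For $p>h$, Lusztig's formula is equivalent to the rigidity of the regular baby Verma and projective modules, and also to the identity
\[
(\rad u(\fg))^{2N+1}=0
\]
in the restricted enveloping algebra. Thus, both the rigidity theorem and the Loewy length formulas of Andersen and Kaneda fail at exponentially large primes ({\bf Corollary~\ref{cor:failure}}). We are not aware of an earlier result which derives the character formula from rigidity. The criterion by Loewy lengths is the $G_1T$ counterpart of a theorem of Irving \cite{Ir} for category $\mathcal O$, and that part may be familiar to experts.

The proof of the main theorem varies the Borel subgroup. An argument from \cite{AK}, also used in \cite[\S7]{Ha}, shows that in a rigid block the graded Cartan matrix factors as $\mD^t\mD$, where $\mD$ records the Loewy layers of the baby Verma modules. There is one such factorization for each Borel subgroup containing $T$. Our key observation is that, for adjacent Borel subgroups, the two matrices $\mD$ differ by a matrix which is both orthogonal and block triangular. That matrix must be block diagonal, so it can be computed in rank one. Passing in this way to the opposite Borel subgroup produces a self-duality equation of the kind Lusztig used to define the periodic polynomials \cite{Lu}, but with unknown parameters. We then show that all the parameters equal $1$. The idea that a well-behaved filtration should force a Kazhdan--Lusztig recursion goes back to Gabber and Joseph \cite{GJ}. Their recursion uses wall-crossing functors. Ours does not, which is why it applies inside a single singular block.

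{\bf What remains open:} The proof uses both families of modules, so Corollary~\ref{cor:failure} does not say which family contains a non-rigid member. We also do not know whether Loewy lengths alone imply the character formula in a singular block.

\section{Notation and preliminaries}\label{sec:notation}

Let $\bX$ be the weight lattice, $\Phi\supset\Phi^+$ the roots and positive roots, and $W$ the Weyl group. Unless stated otherwise, modules are finite-dimensional $G_1T$-modules. Our general reference is \cite[II.9, II.11]{Ja}.

We write $\rad^iM$ and $\soc^iM$ for the terms of the radical and socle series of $M$, and $\ell\ell(M)$ for its Loewy length. If $\ell\ell(M)\le m+1$, then
\begin{equation}\label{eqn:rad-soc}
\rad^iM\subseteq \soc^{m+1-i}M \quad\text{for } 0\le i\le m+1.
\end{equation}
For $M\neq0$, equality holds for all $i$ exactly when $M$ is rigid of Loewy length $m+1$. For a simple module $\irr$, set
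\[
[M:\irr]_q=\sum_{i\ge0}[\rad^iM/\rad^{i+1}M:\irr]\,q^i .
\]
A bar denotes the substitution $q\mapsto q^{-1}$, applied entrywise to matrices. The projective cover of $\irr$ is denoted by $\Inj(\irr)$.

The usual duality $M\mapsto{}^\tau M$ fixes each $\irr$ and each $\Inj(\irr)$, and it interchanges radical and socle series. Hence, if $M$ is rigid of Loewy length $m+1$, then
\begin{equation}\label{eqn:rigid-dual}
[{}^\tau M:\irr]_q=q^m\,\overline{[M:\irr]_q}.
\end{equation}

{\bf Baby Verma modules:} By a \emph{chamber} we mean a positive system $C\subset\Phi$. It determines a Borel subgroup $B_C\supset T$ with set of roots $C$, a half-sum $\rho_C$, and a dominance order $\le_C$. It will be convenient to label a baby Verma module by the center of its weight diagram, so for $\nu\in\bX$ we set
\[
\bv_C(\nu)=\coInd_{(B_C)_1T}^{G_1T}\big(\nu+(p-1)\rho_C\big).
\]
The character of this module is $e^\nu\ch \mathrm{St}$, where $\mathrm{St}$ is the Steinberg module. In particular, its composition factors do not depend on $C$, and every weight $\nu+(p-1)\rho_{C'}$ occurs in it with multiplicity one.

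The head $\irr_C(\nu)$ of $\bv_C(\nu)$ is simple, and for fixed $C$ these heads represent each simple module exactly once. By \cite[II.9.2, II.9.3]{Ja},
\begin{equation}\label{eqn:dual-verma}
{}^\tau\bv_C(\nu)\cong\bv_{-C}(\nu),
\end{equation}
so the socle of $\bv_C(\nu)$ is $\irr_{-C}(\nu)$. When $C=\Phi^+$ we drop the subscript and write $\rho=\rho_C$. Thus $\bv(\nu)$ is the usual baby Verma module of highest weight $\nu+(p-1)\rho$.

For $w\in W$ and $\eta\in\bX$, twisting by a representative of $w$ and tensoring with $p\eta$ gives an autoequivalence under which
\begin{equation}\label{eqn:twist}
\bv_C(\nu)\longmapsto\bv_{wC}(w\nu+p\eta).
\end{equation}
Each $\Inj(\irr)$ has a filtration by modules $\bv_C(\nu)$, and reciprocity gives
\begin{equation}\label{eqn:bgg}
(\Inj(\irr):\bv_C(\nu))=[\bv_C(\nu):\irr]
\end{equation}
(see \cite[II.11.4]{Ja}). In particular, the kernel of $\Inj(\irr_C(\nu))\twoheadrightarrow\bv_C(\nu)$ is filtered by modules $\bv_C(\mu)$ with $\mu>_C\nu$.

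{\bf Blocks:} With our labelling, the affine Weyl group $\Wp=W\ltimes p\Z\Phi$ acts on the parameters $\nu$ without any $\rho$-shift. Let $\uparrow_C$ be the order generated by the relations $s\nu\uparrow_C\nu$, where $s\in\Wp$ is a reflection with $s\nu\le_C\nu$. The strong linkage principle \cite[II.9.15]{Ja} states that
\begin{equation}\label{eqn:linkage}
[\bv_C(\nu):\irr_C(\mu)]\ne0\implies\mu\uparrow_C\nu .
\end{equation}
For a $\Wp$-orbit $\Lambda\subset\bX$, let $\cC(\Lambda)$ be the category of modules whose composition factors are among the $\irr_C(\nu)$ with $\nu\in\Lambda$. It does not depend on $C$. As in \cite{Ha}, we call it a \emph{block}.

For $\beta\in\Phi$, let $r_\beta(\nu)\in\{0,\dots,p-1\}$ be the residue of $\la\nu,\beta^\vee\ra$ modulo $p$, and set
\[
\nu_\beta=\nu-r_\beta(\nu)\beta .
\]
We call $\beta$ \emph{singular} for $\nu$ if $r_\beta(\nu)=0$. Otherwise, $\nu_\beta$ is the reflection of $\nu$ in the nearest $\beta$-hyperplane below it. The map $\nu\mapsto\nu_\beta$ permutes $\Lambda$, with inverse $\nu\mapsto\nu_{-\beta}$. The number of nonsingular positive roots is the same for all $\nu\in\Lambda$, and we denote it by $d=d(\Lambda)$. The block is \emph{regular} if $d=N$.

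Given $\nu,\mu\in\Lambda$, let $A$ and $A'$ be the alcoves whose upper closures contain $\nu$ and $\mu$ respectively. Set
\[
\mP_{\nu,\mu}(q)=q^{\dist(A',A)}\,Q^{A',A}(q^{-2}),
\]
where $Q^{A',A}$ is the periodic Kazhdan--Lusztig $Q$-polynomial and $\dist$ is the signed distance between alcoves (see \cite{Lu,AbK}). We will only use the following theorem, together with the fact that $\mP_{\nu,\mu}$ depends only on the facets containing $\nu/p$ and $\mu/p$.

\begin{thm}[\cite{AK,AbK}]\label{thm:known}
Suppose that $p$ is sufficiently large in terms of $\Phi$. Then in every block $\cC(\Lambda)$, the modules $\bv(\nu)$ are rigid of Loewy length $d+1$, the modules $\Inj(\irr)$ have Loewy length $2d+1$, and
\[
[\bv(\nu):\irr(\mu)]_q=\mP_{\nu,\mu}(q).
\]
For a regular block, it is enough to assume that $p>h$ and that Lusztig's formula holds. In that case the $\Inj(\irr)$ are also rigid.
\end{thm}

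Here we say that \emph{Lusztig's formula holds in $\cC(\Lambda)$} if $[\bv(\nu):\irr(\mu)]=\mP_{\nu,\mu}(1)$ for all $\nu,\mu\in\Lambda$. These multiplicities determine the simple characters. For $p>h$ and $\Lambda$ regular, this is the periodic form of Lusztig's conjecture for $G$ (see \cite{Ka} and \cite[II.D]{Ja}).

\section{Baby Verma modules for varying Borel subgroups}\label{sec:borel}

In this section we collect some properties of the intertwining maps between the $\bv_C(\nu)$. They are essentially standard (cf.\ \cite{AK,AJS}), and they hold in every block.

\begin{lem}\label{lem:adjacent}
Let $\beta$ be a simple root of $C$, let $C'=s_\beta C$, and let $\nu\in\bX$.
\begin{enumerate}
\item The composition factors $\irr_C(\mu)$ of $\bv_C(\nu)$ with $\mu\in\nu+\Z\beta$ are $\irr_C(\nu)$ and, if $\beta$ is nonsingular for $\nu$, also $\irr_C(\nu_\beta)$. Each occurs once. Moreover, $\irr_{C'}(\nu)\cong\irr_C(\nu_\beta)$.
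\item There is a homomorphism $\bv_C(\nu)\to\bv_{C'}(\nu)$ which is nonzero on the weight space $\nu+(p-1)\rho_{C''}$ for every chamber $C''$ containing $\beta$. It is an isomorphism if $\beta$ is singular for $\nu$. Otherwise, its image lies in $\rad\bv_{C'}(\nu)$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $P$ be the parabolic subgroup generated by $B_C$ and $B_{C'}$, and let $H\supset T$ be its Levi factor. Then $\bv_C(\nu)$ and $\bv_{C'}(\nu)$ are coinduced from $P_1T$-modules $Y$ and $Y'$, which are mutually dual baby Verma modules for $H_1T$. If $\beta$ is singular, then $Y\cong Y'$ is simple. Otherwise, $Y$ is uniserial of length two, with factors of highest weights $\nu+(p-1)\rho_C$ and $\nu_\beta+(p-1)\rho_C$, and $Y'$ has the same factors in the opposite order.

For a subquotient of $\bv_C(\nu)$ or $\bv_{C'}(\nu)$, consider the sum of its weight spaces with weights in $\nu+(p-1)\rho_C+\Z\beta$. This is an exact functor to $H_1T$-modules. It takes the two baby Verma modules to $Y$ and $Y'$. It kills a composition factor $\irr_C(\mu)$ unless $\mu\in\nu+\Z\beta$, in which case it gives the simple $H_1T$-module with the same highest weight (cf.\ \cite[\S3]{Ha}). This proves (1).

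For (2), coinduce a map $\psi_0:Y\to Y'$ which is nonzero on the highest weight vector $y$ of $Y$. Let $\mathfrak n^-$ be the span of the root vectors $X_{-\gamma}$ with $\gamma\in C\smallsetminus\{\beta\}$. As a linear map, the result is
\[
1\otimes\psi_0:\;u(\mathfrak n^-)\otimes Y\longrightarrow u(\mathfrak n^-)\otimes Y'.
\]
If $\beta\in C''$, the weight space in question is spanned by $\prod_{\gamma\in C\smallsetminus C''}X_{-\gamma}^{p-1}\otimes y$, and this vector is not in the kernel. The map is bijective if $\beta$ is singular. Otherwise it is not surjective, and the last claim follows because $\bv_{C'}(\nu)$ has a simple head.
\end{proof}

A \emph{gallery} is a sequence of chambers $C_0,\dots,C_m$ such that $C_i=s_{\beta_i}C_{i-1}$ for a simple root $\beta_i$ of $C_{i-1}$. We say that it \emph{crosses} $\beta_1,\dots,\beta_m$. It is \emph{minimal} if it crosses no hyperplane twice, or equivalently, if every $\beta_i$ lies in $C_0$. Any minimal gallery can be extended to a minimal gallery ending at $-C_0$.

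\begin{lem}\label{lem:gallery}
The composite of the maps from Lemma~\ref{lem:adjacent} along a minimal gallery from $C$ to $C'$ spans $\Hom(\bv_C(\nu),\bv_{C'}(\nu))$, and this space is one-dimensional. If the gallery crosses $m$ roots which are nonsingular for $\nu$, then the image of the composite lies in $\rad^m\bv_{C'}(\nu)$. In particular, $\ell\ell(\bv_C(\nu))\ge d+1$ for all $C$.
\end{lem}

\begin{proof}
Each factor is nonzero on the one-dimensional weight space $\nu+(p-1)\rho_C$, so the composite is nonzero. Since that weight space generates $\bv_C(\nu)$, the space of homomorphisms is one-dimensional. A map with image in the radical sends $\rad^i$ into $\rad^{i+1}$, which gives the second claim. For the last claim, use a minimal gallery from $-C$ to $C$.
\end{proof}

\begin{lem}\label{lem:corner}
Let $\Inj=\Inj(\irr_C(\nu))$ and $\ell\ell(\bv_C(\nu))=\ell+1$. Then $\ell\ell(\Inj)\ge2\ell+1$, with equality if $\Inj$ is rigid.
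\end{lem}

\begin{proof}
Set $\irr'=\irr_{-C}(\nu)$. If $\bv_C(\mu)$ has both $\irr_C(\nu)$ and $\irr'$ as composition factors, then $\nu\le_C\mu$ and $\nu\le_{-C}\mu$, so $\mu=\nu$. By \eqref{eqn:bgg}, it follows that $[\Inj:\irr']=1$. The quotient $\bv_C(\nu)$ of $\Inj$ has simple socle $\irr'$, which must be its last radical layer. Hence $[\Inj:\irr']_q=q^\ell$.

By duality, $\Inj$ contains a copy of $\bv_{-C}(\nu)$. This submodule has head $\irr'$, so it lies in $\rad^\ell\Inj$. Its Loewy length is $\ell+1$, which proves the inequality. If $\Inj$ is rigid of Loewy length $m+1$, then \eqref{eqn:rigid-dual} gives $\ell=m-\ell$.
\end{proof}

\section{The graded Cartan matrix}\label{sec:cartan}

Fix a block $\cC(\Lambda)$. For $\nu\in\Lambda$ and simple modules $\irr,\irr'$ in the block, define
\[
\mD_C(\nu,\irr)=[\bv_C(\nu):\irr]_q,\qquad \mK(\irr,\irr')=[\Inj(\irr):\irr']_q .
\]
These matrices have finitely many nonzero entries in each row and each column. We will consider two hypotheses on the block.
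\begin{itemize}
\item[{\bf (R1)}] All $\bv(\nu)$ and all $\Inj(\irr)$ are rigid.
\item[{\bf (R2)}] All $\bv(\nu)$ are rigid, and $\ell\ell(\Inj(\irr))\le2d+1$ for all $\irr$.
\end{itemize}
By \eqref{eqn:twist}, either one implies that every $\bv_C(\nu)$ with $\nu\in\Lambda$ is rigid. The goal of this section is the following proposition, which follows the method of \cite[Theorem~7.2]{AK} and \cite[Theorem~7.3]{Ha}.

\begin{prop}\label{prop:gram}
Assume {\rm(R1)} or {\rm(R2)}. Then there is an integer $\ell$ such that every $\bv_C(\nu)$ in the block has Loewy length $\ell+1$, and every $\Inj(\irr)$ is rigid of Loewy length $2\ell+1$. Under {\rm(R2)} we have $\ell=d$. Moreover, for every chamber $C$,
\[
\mK=\mD_C^t\,\mD_C\qquad\text{and}\qquad \mD_{-C}=q^\ell\,\overline{\mD_C}.
\]
\end{prop}

For a polynomial $g$, let $\partial g$ be its derivative at $q=1$. The next lemma is a form of \cite[Proposition~3.7]{AK}, and it needs no hypothesis on the block. We include a proof by means of a cellular basis.

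\begin{lem}\label{lem:inequality}
The matrix $\mK$ is symmetric. For all $C$, $\irr$ and $\irr'$,
\[
\partial\,\mK(\irr,\irr')\ge\partial\,(\mD_C^t\mD_C)(\irr,\irr'),
\]
and if equality holds, then $\mK(\irr,\irr')=(\mD_C^t\mD_C)(\irr,\irr')$.
\end{lem}

\begin{proof}
For indecomposable projective modules $\Inj$ and $\Inj'$, set $J^m=\Hom(\Inj',\rad^m\Inj)$. For $m\geq 1$, this space is spanned by composites of $m$ non-isomorphisms between indecomposable projective modules. Fix isomorphisms ${}^\tau\Inj\cong\Inj$. Duality then gives bijections $u\mapsto u^*$ which reverse composition and preserve each $J^m$. Hence $\mK$ is symmetric.

Write $\Inj_\nu=\Inj(\irr_C(\nu))$. For each $\nu$ and $\irr$, choose a basis of $\Hom(\Inj(\irr),\bv_C(\nu))$ adapted to the radical series of $\bv_C(\nu)$. Lift it to a set $E(\nu,\irr)$ of maps $u:\Inj(\irr)\to\Inj_\nu$. We can do this in such a way that each $u$ has an assigned degree $a(u)$, with
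\[
u\in J^{a(u)},\qquad \sum_{u\in E(\nu,\irr)}q^{a(u)}=\mD_C(\nu,\irr).
\]
Any map $\Inj(\irr)\to\Inj_\nu$ is a linear combination of elements of $E(\nu,\irr)$, plus a map into the kernel of $\Inj_\nu\to\bv_C(\nu)$. A map of the latter kind factors through a sum of modules $\Inj_\mu$ with $\mu>_C\nu$.

Consider the maps
\begin{equation}\label{eqn:cellular}
u^*\circ v:\Inj(\irr')\to\Inj(\irr),\qquad \nu\in\Lambda,\quad u\in E(\nu,\irr),\quad v\in E(\nu,\irr').
\end{equation}
By the preceding paragraph, a map $\Inj(\irr')\to\Inj(\irr)$ which factors through $\Inj_\nu$ lies in their span, modulo maps which factor through some $\Inj_\mu$ with $\mu>_C\nu$. Only finitely many $\Inj_\mu$ receive a nonzero map from $\Inj(\irr')$. So by descending induction, the maps \eqref{eqn:cellular} span $\Hom(\Inj(\irr'),\Inj(\irr))$. By \eqref{eqn:bgg}, their number is the dimension of this space, so they form a basis.

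Since $u^*\circ v\in J^{a(u)+a(v)}$, the dimension of $J^m$ is at least the number of basis elements with $a(u)+a(v)\ge m$. Summing over $m\ge1$ gives the inequality. If equality holds, then it holds for each $m$, and so the two polynomials agree.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:gram}]
We first find $\ell$ such that $\ell\ell(\bv_C(\nu))=\ell+1$ and $\ell\ell(\Inj(\irr))\le2\ell+1$ throughout the block. Under (R2), Lemmas~\ref{lem:gallery} and~\ref{lem:corner} show that $\ell=d$ has this property.

Now assume (R1). By \eqref{eqn:rigid-dual}, a nonzero entry $\mK(\irr,\irr')$ is palindromic with center $(\ell\ell(\Inj(\irr))-1)/2$. Since $\mK$ is symmetric, it follows that $\Inj(\irr)$ and $\Inj(\irr')$ have the same Loewy length. We can apply this to $\irr=\irr_C(\nu)$ and $\irr'=\irr_{C'}(\nu)$, because $\irr'$ is a composition factor of $\bv_C(\nu)$. Lemma~\ref{lem:corner} then shows that $\ell\ell(\bv_C(\nu))$ is independent of $C$. By \eqref{eqn:twist} it is also independent of $\nu\in\Lambda$, and Lemma~\ref{lem:corner} gives the required bound for the projective modules.

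In both cases, $\mD_{-C}=q^\ell\,\overline{\mD_C}$ follows from \eqref{eqn:rigid-dual} and \eqref{eqn:dual-verma}. Fix $\irr$ and $\irr'$, and let $k_m=[\rad^m\Inj(\irr):\irr']$. By \eqref{eqn:rad-soc} and the self-duality of $\Inj(\irr)$, we have $k_m\le k_0-k_{2\ell+1-m}$. Summing over $1\le m\le2\ell$ gives
\begin{equation}\label{eqn:upper}
\partial\,\mK(\irr,\irr')\le\ell k_0 .
\end{equation}
Equality holds for all $\irr'$ exactly when $\Inj(\irr)$ is rigid of Loewy length $2\ell+1$. On the other hand, $\mD_{-C}^t\mD_{-C}=q^{2\ell}\,\overline{\mD_C^t\mD_C}$, so \eqref{eqn:bgg} gives
\[
\partial\,(\mD_C^t\mD_C)(\irr,\irr')+\partial\,(\mD_{-C}^t\mD_{-C})(\irr,\irr')=2\ell k_0 .
\]
By Lemma~\ref{lem:inequality} and \eqref{eqn:upper}, each term on the left is at most $\ell k_0$. Therefore, equality holds both in Lemma~\ref{lem:inequality} and in \eqref{eqn:upper}.
\end{proof}

\section{Changing the chamber}\label{sec:change}

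Throughout this section we assume (R1) or (R2), and we let $\ell$ be as in Proposition~\ref{prop:gram}. We will determine how $\mD_C$ depends on $C$. For $\beta$ nonsingular, let $\nu_\beta^{(k)}$ denote the result of applying $\nu\mapsto\nu_\beta$ to $\nu$ a total of $k$ times.

\begin{thm}\label{thm:change}
There are integers $f(\beta,\nu)\ge0$, for $\beta\in\Phi$ and $\nu\in\Lambda$, with the following properties.
\begin{enumerate}
\item If $\beta$ is singular for $\nu$, then $f(\beta,\nu)=0$. Otherwise $f(\beta,\nu)\ge1$, and $[\bv_C(\nu):\irr_C(\nu_\beta)]_q=q^{f(\beta,\nu)}$ whenever $\beta$ is a simple root of $C$.
\item For $w\in W$ and $\eta\in\Z\Phi$,
\[
f(\beta,\nu)=f(-\beta,\nu)=f(\beta,\nu_\beta)=f(w\beta,w\nu+p\eta).
\]
\item If $\beta$ is a simple root of $C$, then
\[
\mD_{s_\beta C}=\Theta_\beta\,\mD_C .
\]
Here $\Theta_\beta$ is the $\Lambda\times\Lambda$ matrix defined as follows, with $f=f(\beta,\nu)$. Its diagonal entry in row $\nu$ is $q^f$. If $\beta$ is nonsingular for $\nu$, then
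\[
\Theta_\beta(\nu,\nu_\beta^{(k)})=(1-q^{2f})(-q^f)^{k-1}\qquad\text{for } k\ge1 .
\]
All other entries are zero.
\end{enumerate}
\end{thm}

\begin{proof}
Fix $C$ and a simple root $\beta$ of $C$, and set $C'=s_\beta C$. Label the columns of both $\mD_C$ and $\mD_{C'}$ by $\Lambda$, using the bijection $\mu\mapsto\irr_C(\mu)$.

We work in the ring of $\Lambda\times\Lambda$ matrices over $\Z[[q]]$ whose reduction modulo each power of $q$ has finitely many nonzero entries in every row and column. This ring is closed under transposition. A matrix which is congruent to a permutation matrix modulo $q$ is invertible, by the geometric series. Let $S$ be the permutation matrix with $S(\nu,\nu_\beta)=1$. By Lemma~\ref{lem:adjacent}, we have $\mD_C\equiv1$ and $\mD_{C'}\equiv S$ modulo $q$.

Choose a linear form $t$ on $\bX\otimes\R$ which vanishes on $\beta$ and is positive on the other simple roots of $C$. Call a matrix \emph{lower} if its $(\nu,\mu)$ entry vanishes whenever $t(\nu)<t(\mu)$. Its \emph{diagonal part} is obtained by keeping only the entries with $t(\nu)=t(\mu)$. Taking diagonal parts is multiplicative on lower matrices. By \eqref{eqn:linkage}, the matrices $\mD_C$ and $\mD_{C'}$ are lower. The geometric series shows that their inverses are also lower.

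Set $\Theta=\mD_{C'}\mD_C^{-1}$. Proposition~\ref{prop:gram} gives $\mD_{C'}^t\mD_{C'}=\mD_C^t\mD_C$, so
\[
\Theta^t=\Theta^{-1}.
\]
Thus both $\Theta$ and $\Theta^t$ are lower, which means that $\Theta$ equals its own diagonal part. If $\mB$ and $\mB'$ are the diagonal parts of $\mD_C$ and $\mD_{C'}$, we conclude that
\begin{equation}\label{eqn:diagonal}
\Theta=\mB'\mB^{-1}\qquad\text{and}\qquad (\mB')^t\mB'=\mB^t\mB .
\end{equation}

The matrices $\mB$ and $\mB'$ are described by Lemma~\ref{lem:adjacent}(1). Let $e_\nu$ denote the standard row vectors. If $\beta$ is singular for $\nu$, then row $\nu$ of both matrices is $e_\nu$. Otherwise, row $\nu$ of $\mB$ and row $\nu$ of $\mB'$ are
\[
e_\nu+q^{a(\nu)}e_{\nu_\beta}\qquad\text{and}\qquad e_{\nu_\beta}+q^{b(\nu)}e_\nu
\]
respectively, for some $a(\nu),b(\nu)\ge1$. Comparing the $(\nu,\nu_\beta)$ entries in the second identity of \eqref{eqn:diagonal} gives $a(\nu)=b(\nu)$. Comparing the $(\nu_\beta,\nu_\beta)$ entries gives $a(\nu)=b(\nu_\beta)$. Hence $a$ is constant on each nonsingular orbit of $S$, and on such an orbit
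\[
\Theta=(S+q^a)(1+q^aS)^{-1}=q^a+(1-q^{2a})\sum_{k\ge1}(-q^a)^{k-1}S^k .
\]

Write $f_{C,C'}(\nu)=a(\nu)$, with the value $0$ in the singular case. The equality $a=b$ says that $f_{C,C'}=f_{C',C}$. It remains to show that $f_{C,C'}(\nu)$ depends only on $\beta$ and $\nu$. The last equality in (2) will then follow from \eqref{eqn:twist}.

Fix $\nu$, and let $C_0,\dots,C_m$ be a minimal gallery. All the roots it crosses lie in $C_0$, so all the matrices $\Theta$ along it are triangular for $\le_{C_0}$. Taking the $(\nu,\irr_{C_0}(\nu))$ entry of $\mD_{C_m}$, we get
\begin{equation}\label{eqn:distance}
[\bv_{C_m}(\nu):\irr_{C_0}(\nu)]_q=q^{\delta(C_0,C_m)},\quad\text{where}\quad \delta(C_0,C_m)=\sum_{i=1}^mf_{C_{i-1},C_i}(\nu).
\end{equation}
So $\delta$ is independent of the minimal gallery chosen. It is symmetric, since galleries can be reversed.

Now suppose that $\beta$ is also a simple root of a chamber $E$, and set $E'=s_\beta E$. Put $x=f_{C,C'}(\nu)$ and $y=f_{E,E'}(\nu)$. Minimal galleries between $C$ and $E$, or between $C'$ and $E'$, do not cross the hyperplane of $\beta$. Computing $\delta(E,C')$ and $\delta(C,E')$ in two ways each therefore gives
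\[
\delta(E,C)+x=y+\delta(E',C'),\qquad \delta(C,E)+y=x+\delta(C',E').
\]
Subtracting these equations shows that $x=y$.
\end{proof}

\begin{cor}\label{cor:bar}
Let $\beta_1,\dots,\beta_N$ be the roots crossed by a minimal gallery from $C$ to $-C$, and set $\mR=q^{-\ell}\,\Theta_{\beta_N}\cdots\Theta_{\beta_1}$.
\begin{enumerate}
\item For every $\nu\in\Lambda$, we have $\ell=\sum_{i}f(\beta_i,\nu)$.
\item The entries of $\mR$ are Laurent polynomials. We have $\mR(\nu,\nu)=1$, and $\mR(\nu,\mu)=0$ unless $\mu\uparrow_C\nu$.
\item We have $\overline{\mD_C}=\mR\,\mD_C$.
\item A finitely supported column vector $v$ with entries in $q\Z[q]$ which satisfies $\overline v=\mR v$ is zero.
\end{enumerate}
\end{cor}

\begin{proof}
Part (1) is \eqref{eqn:distance}, since $\irr_C(\nu)$ is the socle of $\bv_{-C}(\nu)$. Part (2) follows from (1), the form of the $\Theta_{\beta_i}$, and the finiteness of intervals for $\le_C$. Part (3) combines Theorem~\ref{thm:change} with the identity $\mD_{-C}=q^\ell\,\overline{\mD_C}$. For (4), suppose that $v\neq0$, and take $\nu$ minimal for $\le_C$ with $v(\nu)\ne0$. Then $\overline{v(\nu)}=v(\nu)$, which is impossible for a nonzero element of $q\Z[q]$.
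\end{proof}

\section{The Loewy series in a rigid block}\label{sec:main}

We can now prove the main result.

\begin{thm}\label{thm:main}
Let $\cC(\Lambda)$ be a block in which every baby Verma module is rigid. Suppose that one of the following conditions holds:
\begin{itemize}
\item[{\bf a)}] every $\Inj(\irr)$ in the block is rigid, and $\Phi$ is simply laced;
\item[{\bf b)}] every $\Inj(\irr)$ in the block is rigid, and the block is regular;
\item[{\bf c)}] every $\Inj(\irr)$ in the block has Loewy length at most $2d+1$.
\end{itemize}
Then every $\bv(\nu)$ in the block has Loewy length $d+1$, and every $\Inj(\irr)$ is rigid of Loewy length $2d+1$. For all $\nu,\mu,\mu'\in\Lambda$,
\[
[\bv(\nu):\irr(\mu)]_q=\mP_{\nu,\mu}(q),\qquad
[\Inj(\irr(\mu)):\irr(\mu')]_q=\sum_{\nu\in\Lambda}\mP_{\nu,\mu}(q)\,\mP_{\nu,\mu'}(q).
\]
In particular, Lusztig's formula holds in $\cC(\Lambda)$.
\end{thm}

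\begin{rmk}
For the blocks studied in \cite{Ha}, the rigidity of the baby Verma modules is \cite[Proposition~6.5]{Ha}, and condition c) is \cite[Conjecture~7.1]{Ha}. The theorem shows that in any block with these two properties, the Loewy layers must be those of large characteristic.
\end{rmk}

Each of the three conditions implies (R1) or (R2), so the results of \S\ref{sec:change} apply. Our task is to show that $f(\beta,\nu)=1$ for every nonsingular root $\beta$. The following lemma supplies the relations we need.

\begin{lem}\label{lem:cover}
Let $\beta\in C$ be nonsingular for $\nu$, and suppose that no element of $\Lambda$ lies strictly between $\nu_\beta$ and $\nu$ for $\uparrow_C$. Let $\beta_1,\dots,\beta_N$ be the roots crossed by a minimal gallery from $C$ to $-C$, with $\beta=\beta_i$. Then
\[
\sum_{j<i}f(\beta_j,\nu_\beta)=\sum_{j<i}f(\beta_j,\nu).
\]
\end{lem}

\begin{proof}
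Let $g$ be the left side minus the right side, and let $f=f(\beta,\nu)$. By assumption, only one term contributes to the $(\nu,\nu_\beta)$ entry of $\Theta_{\beta_N}\cdots\Theta_{\beta_1}$. It is the product of the entries $\Theta_{\beta_j}(\nu,\nu)$ for $j>i$, the entry $\Theta_\beta(\nu,\nu_\beta)$, and the entries $\Theta_{\beta_j}(\nu_\beta,\nu_\beta)$ for $j<i$. Using Corollary~\ref{cor:bar}(1), we get
\[
\mR(\nu,\nu_\beta)=q^g(q^{-f}-q^f).
\]
Set $x=\mD_C(\nu,\irr_C(\nu_\beta))$. By Corollary~\ref{cor:bar}(3), \eqref{eqn:linkage} and the assumption, we have $\overline x-x=\mR(\nu,\nu_\beta)$. So the bar involution changes the sign of $q^g(q^{-f}-q^f)$, and this forces $g=0$.
\end{proof}

\begin{lem}\label{lem:simply-laced}
Under condition {\rm a)}, we have $f(\beta,\nu)=1$ whenever $\beta$ is nonsingular for $\nu$.
\end{lem}

\begin{proof}
We may assume that $d>0$. Fix $\nu$, and let $\gamma_1,\gamma_2$ be nonsingular roots with $\la\gamma_1,\gamma_2^\vee\ra=-1$. We claim that $f(\gamma_1,\nu)=f(\gamma_2,\nu)$. Set $\beta=\gamma_1+\gamma_2$. Then $\nu_\beta$ is the image of $\nu$ under a reflection in $\Wp$ whose linear part sends $\gamma_2$ to $-\gamma_1$. By Theorem~\ref{thm:change}(2),
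\[
f(\gamma_1,\nu_\beta)=f(\gamma_2,\nu).
\]
If $\beta$ is singular, then $\nu_\beta=\nu$ and the claim follows.

Suppose that $\beta$ is nonsingular, and write $r_i=r_{\gamma_i}(\nu)$. Then $r_1+r_2\ne p$. After replacing both $\gamma_i$ by their negatives if necessary, we may assume that $r_1+r_2>p$. Hence
\[
r_\beta(\nu)=r_1+r_2-p<\min(r_1,r_2).
\]
Choose a chamber $C$ in which $\gamma_1$ and $\gamma_2$ are both simple. The first step of a descending $\uparrow_C$-chain from $\nu$ to $\nu_\beta$ subtracts a multiple of $\gamma_1$, $\gamma_2$ or $\beta$. In the first two cases the multiple is at least $r_1$ or $r_2$ respectively, which is too large. In the third case the step must land on $\nu_\beta$. So Lemma~\ref{lem:cover} applies. Using a gallery which begins by crossing $\gamma_1$ and then $\beta$, we get $f(\gamma_1,\nu_\beta)=f(\gamma_1,\nu)$. This proves the claim.

It follows that $f(-,\nu)$ takes the same value on any two nonsingular roots which are not orthogonal. Let $\Psi$ be a connected component of the set of nonsingular roots under the relation of non-orthogonality. We check that every reflection $s_\gamma$ preserves the span of $\Psi$. This is clear if $\gamma\in\Psi$. It is also clear if $\gamma$ is nonsingular and not in $\Psi$, since $\gamma$ is then orthogonal to $\Psi$. If $\gamma$ is singular and $\beta\in\Psi$, then $s_\gamma\beta$ is nonsingular and not orthogonal to $\beta$, so it lies in $\Psi$. Since $\Phi$ is irreducible, $\Psi$ spans $\bX\otimes\R$. Hence $\Psi$ contains every nonsingular root. By Theorem~\ref{thm:change}(2), all nonzero values of $f$ are therefore equal to a single integer $f_0$.

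The entries of $\mR$ now lie in $\Z[q^{\pm f_0}]$. Take any column of $\mD_C$, and let $v$ be the sum of its terms whose exponents are not divisible by $f_0$. Then $\overline v=\mR v$, so $v=0$ by Corollary~\ref{cor:bar}(4). But $\bv_C(\nu)$ has Loewy length at least $2$, so the exponent $1$ occurs in $\mD_C$. Therefore $f_0=1$.
\end{proof}

\begin{lem}\label{lem:regular}
Under condition {\rm b)}, we have $f(\beta,\nu)=1$ for all $\beta$ and $\nu$.
\end{lem}

\begin{proof}
Suppose that $\nu$ and $\nu_\beta$ lie in adjacent alcoves. By \cite[II.6.6]{Ja}, the hypothesis of Lemma~\ref{lem:cover} holds for every chamber containing $\beta$. Let $\gamma\ne\pm\beta$ be a root. After changing the sign of $\gamma$ if necessary, we can find a chamber $C_0$ which contains $\beta$ and has $\gamma$ as a simple root. Choose a minimal gallery $C_0,C_1,\dots,C_N=-C_0$ with $C_1=s_\gamma C_0$. Then $C_1,\dots,C_N,-C_1$ is also a minimal gallery, and $\beta\in C_1$. Applying Lemma~\ref{lem:cover} to both galleries and subtracting gives
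\[
f(\gamma,\nu_\beta)=f(\gamma,\nu).
\]
The same identity holds for $\gamma=\pm\beta$ by Theorem~\ref{thm:change}(2). Any two alcoves are joined by a sequence of adjacent alcoves, so $f(\gamma,\nu)$ is independent of $\nu$. It is then constant on $W$-orbits of roots. So it suffices to show that $f(\alpha,\nu)=1$ for each simple root $\alpha$ of $\Phi^+$ and a single $\nu$.

Translation functors identify all regular blocks, compatibly with baby Verma modules \cite[II.9.22]{Ja}. We may therefore assume that $\nu=-(p-1)\rho$ lies in $\Lambda$. Then $\bv(\nu)$ is generated by a vector $z$ of weight $0$, its head is trivial, and $\nu_\alpha=\nu-\alpha$. Since $p$ is good, the vectors $X_{-\alpha}$ with $\alpha$ simple generate the negative nilpotent subalgebra. Hence $\rad\bv(\nu)$ is generated by the vectors $X_{-\alpha}z$, each of which is a highest weight vector. The weight $-\alpha$ does not occur in the submodule generated by the $X_{-\alpha'}z$ with $\alpha'\ne\alpha$. So $\irr(\nu_\alpha)$ is a quotient of $\rad\bv(\nu)$, which means that $f(\alpha,\nu)=1$.
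\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Under c) we have $\ell=d$ by Proposition~\ref{prop:gram}. Corollary~\ref{cor:bar}(1) then expresses $d$ as a sum of $d$ positive integers $f(\beta,\nu)$, so each of them is $1$. Together with Lemmas~\ref{lem:simply-laced} and~\ref{lem:regular}, this shows that in all three cases $f(\beta,\nu)=1$ for every nonsingular $\beta$, and that $\ell=d$. The statements about Loewy length and rigidity now follow from Proposition~\ref{prop:gram}.

To identify the layers, we compare with a large prime $p'$. Let $\nu\in\Lambda$, and let $F$ be the facet containing $\nu/p$ in the arrangement of hyperplanes $\la x,\beta^\vee\ra\in\Z$. Since $p$ is good, the roots which are singular for $\nu$ form a subsystem which is $W$-conjugate to one generated by simple roots (see \cite[\S6]{NPV}). The affine span of $F$ therefore contains a point of $\bX$, and its direction is spanned by elements of $\bX$. It follows that for all sufficiently large primes $p'$, the facet $F$ contains a point $\nu'/p'$ with $\nu'\in\bX$.

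Let $\Lambda'$ be the orbit of $\nu'$ in characteristic $p'$. Matching points which lie in the same facet gives a bijection $\Lambda\to\Lambda'$. This bijection respects singular roots, the maps $\nu\mapsto\nu_\beta$, and the polynomials $\mP$. By Theorem~\ref{thm:known}, the block $\cC(\Lambda')$ satisfies condition c), and its matrix $\mD_{\Phi^+}$ is $\mP$. The first paragraph applies to it, so the two blocks have the same matrices $\Theta_\beta$ and the same matrix $\mR$.

Label the columns of $\mD=\mD_{\Phi^+}$ by $\mu\mapsto\irr(\mu)$. Corollary~\ref{cor:bar}(3), applied to each of the two blocks, gives
\[
\overline{\mD}=\mR\,\mD\qquad\text{and}\qquad\overline{\mP}=\mR\,\mP .
\]
Both matrices have finitely supported columns and are congruent to $1$ modulo $q$. By Corollary~\ref{cor:bar}(4), every column of $\mD-\mP$ is zero. The formula for the projective modules follows from $\mK=\mD^t\mD$.
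\end{proof}

\section{Loewy lengths in regular blocks}\label{sec:regular}

We now assume that $p>h$. The regular blocks are then all equivalent, and we say that \emph{Lusztig's formula holds} if it holds in one of them.

\begin{thm}\label{thm:regular}
For $p>h$, the following statements are equivalent.
\begin{enumerate}
\item Lusztig's formula holds.
\item All baby Verma modules and indecomposable projective modules in a regular block are rigid.
\item All baby Verma modules in a regular block have Loewy length $N+1$.
\item All indecomposable projective modules in a regular block have Loewy length $2N+1$.
\item The restricted enveloping algebra of $\fg=\mathrm{Lie}(G)$ satisfies $(\rad u(\fg))^{2N+1}=0$.
\end{enumerate}
\end{thm}

For the implication from (3) to (1), we will use the following criterion of Cline, Parshall and Scott \cite{CPS1,CPS2}, which builds on \cite{An,Kan}. It is not needed elsewhere in this paper.
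\begin{quote}
\emph{Let $\Lambda$ be regular. If $\Ext^1_{G_1T}(\irr(\nu),\irr(\nu'))\ne0$ whenever $\nu,\nu'\in\Lambda$ lie in adjacent alcoves, then Lusztig's formula holds.}
\end{quote}

\begin{prop}\label{prop:long-path}
Let $\Lambda$ be regular, and let $\nu,\nu'\in\Lambda$ lie in adjacent alcoves. If $\Ext^1_{G_1T}(\irr(\nu),\irr(\nu'))=0$, then some baby Verma module in $\cC(\Lambda)$ has Loewy length at least $N+2$.
\end{prop}

\begin{proof}
By duality, the hypothesis is symmetric in $\nu$ and $\nu'$. So we may assume that $\nu'=\nu_\beta$ with $\beta\in\Phi^+$. Choose a weight $\mu$ in the common wall of the two alcoves \cite[II.6.3]{Ja}, and let $\mathcal T$ be the translation functor to the block of $\mu$. By \cite[II.9.22]{Ja}, applied to each Borel subgroup, we have
\[
\mathcal T\bv_C(\nu)\cong\mathcal T\bv_C(\nu')\cong\bv_C(\mu)
\]
for every $C$. The functor $\mathcal T$ is exact and sends simple modules to simple modules or to zero. If $\beta\in C$, then $\irr_C(\nu')$ is the only simple module sent to $\irr_C(\mu)$, and $\mathcal T\irr_{-C}(\nu)\ne0$.

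It follows that $\irr(\nu')$ is a composition factor of $\bv(\nu)$, so there is a nonzero map $\Inj(\irr(\nu'))\to\rad\bv(\nu)$. The kernel of $\Inj(\irr(\nu'))\to\bv(\nu')$ is filtered by modules $\bv(\lambda)$ with $\nu'\uparrow\lambda$ and $\lambda\ne\nu'$. No such $\irr(\lambda)$ occurs in $\rad\bv(\nu)$, because nothing lies strictly between $\nu'$ and $\nu$. We therefore obtain a nonzero map
\[
\phi:\bv(\nu')\to\rad\bv(\nu).
\]
The vanishing of $\Ext^1$ implies that the image of $\phi$ lies in $\rad^2\bv(\nu)$. Since $\mathcal T\irr(\nu')\neq0$, the endomorphism $\mathcal T\phi$ of $\bv(\mu)$ is nonzero, and hence an isomorphism.

Choose a minimal gallery $\Phi^+=C_0,\dots,C_N=-\Phi^+$, and suppose that it crosses $\beta$ at the $i$th step. Set $C_-=-C_i$ and $C_+=C_{i-1}$. Both chambers contain $\beta$. The sequence
\[
C_-=-C_i,\ \dots,\ -C_N=C_0,\ \dots,\ C_{i-1}=C_+
\]
is a minimal gallery of length $N-1$. Using the maps of Lemma~\ref{lem:gallery}, form the composite
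\begin{equation}\label{eqn:composite}
\bv_{C_-}(\nu')\xrightarrow{\ \psi_-\ }\bv(\nu')\xrightarrow{\ \phi\ }\bv(\nu)\xrightarrow{\ \psi_+\ }\bv_{C_+}(\nu).
\end{equation}
Its image lies in $\rad^m\bv_{C_+}(\nu)$, where $m=(N-i)+2+(i-1)=N+1$.

The image of $\psi_-$ has head $\irr_{C_-}(\nu')$, and the image of $\psi_+$ has socle $\irr_{-C_+}(\nu)$. Neither of these simple modules is killed by $\mathcal T$, so $\mathcal T\psi_-$ and $\mathcal T\psi_+$ are nonzero. By Lemma~\ref{lem:gallery} for the weight $\mu$, the functor $\mathcal T$ takes \eqref{eqn:composite} to a nonzero multiple of the composite along a minimal gallery from $C_-$ to $C_+$. That composite is nonzero. Hence $\rad^{N+1}\bv_{C_+}(\nu)\ne0$, and the proposition follows from \eqref{eqn:twist}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:regular}]
By Theorem~\ref{thm:known}, (1) implies (2) and (4). By Theorem~\ref{thm:main}, (2) implies (1).

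Restriction to $G_1$ preserves radical series and indecomposable projective modules. So (5) says that $\ell\ell(\Inj(\irr))\le2N+1$ in every block. Each indecomposable projective module in a singular block is a summand of the translate of one from a regular block. Translation from a regular block cannot increase Loewy length, since it is exact and sends simple modules to simple modules or to zero. Hence (4) implies (5).

Lemmas~\ref{lem:gallery} and~\ref{lem:corner} show that (5) implies (3). Finally, (3) implies (1) by Proposition~\ref{prop:long-path} and the criterion above.
\end{proof}

Williamson \cite{Wi}, together with Kontorovich and McNamara in the appendix to that paper, proved that there is a constant $c>1$ with the following property. For every sufficiently large $n$, Lusztig's formula fails for $SL_n$ at some prime $p>c^n$. Combining this with Theorem~\ref{thm:regular} and Lemma~\ref{lem:corner} gives our last result.

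\begin{cor}\label{cor:failure}
There is a constant $c>1$ such that, for every sufficiently large $n$, there is a prime $p>c^n$ for which the following statements hold for $G=SL_n$.
\begin{enumerate}
\item The principal block of $G_1T$ contains a baby Verma module or an indecomposable projective module which is not rigid.
\item The principal block contains a baby Verma module of Loewy length at least $\binom n2+2$.
\item The algebra $u(\mathfrak{sl}_n)$ has Loewy length at least $n(n-1)+3$.
\end{enumerate}
\end{cor}

\end{document}
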